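\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ttE}{\mathtt E}
\newcommand{\tX}{\tilde X}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Smooth torus-invariant subvarieties]{Smooth torus-invariant subvarieties of rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth horizontal subvariety of $G/P$ that is invariant under a maximal torus is shown to be a homogeneously embedded product of cominuscule varieties. These varieties are classified by root subsystems. This extends the theorem of Kerr and Robles on Schubert varieties, and follows from a local statement that also determines the singular locus of every horizontal Schubert variety. Without horizontality, we show that a smooth invariant subvariety is a tower of homogeneous fibrations if and only if its faces of rank at most three are. For simply laced $G$ the only obstruction is the del Pezzo surface of degree six.
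\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the smooth horizontal subvarieties of a rational homogeneous variety $G/P$ that are invariant under a maximal torus, and then examines what remains true without horizontality. Let $G$ be a connected complex semisimple group, and let $H\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. Subvarieties are closed and irreducible, and the words \emph{invariant} and \emph{fixed} refer to $H$. A subvariety is \emph{horizontal} if it is tangent, at its smooth points, to the smallest homogeneous bracket--generating subbundle $T^1\subset T(G/P)$. When $G/P$ is cominuscule, every subvariety is horizontal. Building on work of Brion--Polo \cite{BrP} and Hong--Mok \cite{HM}, Kerr and Robles proved

\begin{theorem}[\cite{KR}]\label{T:KR}
A smooth horizontal Schubert variety is a product of homogeneously embedded cominuscule varieties, associated with subdiagrams of the Dynkin diagram of $G$.
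\end{theorem}

\noindent Richmond and Slofstra treated the smooth Schubert varieties in general.

\begin{theorem}[\cite{RS}]\label{T:RS}
A smooth Schubert variety is an iterated fibre bundle whose fibres are smooth Schubert varieties in flag manifolds of Picard number one. If $G$ is simply laced, the fibres are homogeneous.
\end{theorem}

Both theorems concern the finitely many subvarieties preserved by $B$. Those preserved by $H$ come in continuous families, and our main result replaces $B$ by $H$. Let $\Delta'$ be a closed subsystem of the root system, and let $x$ be a fixed point with grading element $\ttE_x$ (\S\ref{S:flag}). Call $(\Delta',x)$ \emph{admissible} if $\ttE_x$ takes only the values $0,\pm1$ on $\Delta'$ and vanishes on no irreducible component of $\Delta'$. Let $X(\Delta',x)$ be the orbit of $x$ under the semisimple subgroup with roots $\Delta'$.

\begin{theorem}\label{T:main}
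The smooth, invariant, horizontal subvarieties of $G/P$ are precisely the $X(\Delta',x)$ with $(\Delta',x)$ admissible. Each is a product of cominuscule varieties. It determines $\Delta'$, and it determines $x$ up to the Weyl group of $\Delta'$.
\end{theorem}

\noindent This is a consequence of a local statement, in which smoothness is not assumed.

\begin{theorem}\label{T:local}
Let $X\subset G/P$ be invariant and horizontal, and let $S$ be the identity component of its stabilizer in $G$.
\begin{enumerate}
\item[(a)] For each fixed point $x\in X$, the orbit $Sx$ is open in $\{p \mid \mult_pX\ge\mult_xX\}$.
\item[(b)] Each connected component of the locus of maximal multiplicity is an $X(\Delta',x)$ with $(\Delta',x)$ admissible.
\item[(c)] If $X$ is a Schubert variety, the multiplicity increases strictly from each $S$--orbit to every orbit in its boundary. In particular, the smooth locus of $X$ is the open $S$--orbit.
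\end{enumerate}
\end{theorem}

Without horizontality, homogeneous varieties give way to towers of them. A \emph{homogeneous fibration} of a smooth invariant $X$ is an $L$--equivariant morphism $X\to L/Q$, where $L\subset G$ is a connected reductive subgroup preserving $X$, and $Q\supset H$ is parabolic in $L$. We call $X$ a \emph{tower} if it is a point, or if it has a nonconstant homogeneous fibration whose fibre over $eQ$ is a tower. There are finitely many towers, and Lemma \ref{L:build} constructs them all. A \emph{face} of $X$ is a component of the fixed locus in $X$ of a subtorus of $H$. Its \emph{rank} is the dimension of a general $H$--orbit in it.

\begin{theorem}\label{T:tower}
Let $X\subset G/P$ be any smooth invariant subvariety.
\begin{enumerate}
\item[(a)] $X$ is a tower if and only if its faces of rank at most three are towers.
\item[(b)] For simply laced $G$ the following are equivalent: $X$ is a tower; $X$ is an iterated fibre bundle of rational homogeneous varieties; no face of $X$ is a del Pezzo surface of degree six.
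\end{enumerate}
\end{theorem}

\noindent The torus in Theorem \ref{T:main} cannot be replaced by a subtorus of codimension one (Example \ref{eg:sharp}), and ``three'' cannot be replaced by ``two'' in Theorem \ref{T:tower}(a) (Example \ref{eg:quadric}). Theorem \ref{T:tower} contains the simply laced case of Theorem \ref{T:RS} (Remark \ref{R:RS}). We do not classify the varieties that fail to be towers; in the other types these include some smooth Schubert varieties.

In Grassmannians, Theorem \ref{T:main} was known for Richardson varieties \cite{BC}, torus orbit closures \cite{NO} and positroid varieties \cite{BW}. For (co)minuscule $G/P$, the description of the smooth locus in Theorem \ref{T:local}(c) goes back to \cite{BrP}. Our proofs do not use Theorems \ref{T:KR} and \ref{T:RS}, but several ideas have precedents. The conical structure at a cominuscule point is exploited in \cite{BrP,GK}, and vector group actions are produced from scalar $\bC^*$--actions in \cite{FH}. Faces are the geometric form of the root system patterns of \cite{BiBr,BiP}, and Carrell and Kuttler \cite{CK} study the smoothness of invariant subvarieties through their invariant surfaces.

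\section{Invariant subvarieties}

\subsection{Flag manifolds}\label{S:flag}

Let $\Delta$ be the roots of $(G,H)$, with Weyl group $W$ and invariant inner product $(\cdot,\cdot)$. A root $\alpha$ has a root space $\fg^\alpha$, a root subgroup $U_\alpha$ and a reflection $s_\alpha$. Let $G_\alpha$ be the group generated by $U_{\pm\alpha}$. A set of roots is \emph{closed} if it contains each root that is a sum of two of its members. A closed set in an open half-space contains each root $\gamma$ that is a sum of any number of its members: subtract a summand $\alpha$ with $(\gamma,\alpha)>0$, and use induction.

For a fixed point $x\in G/P$, let $\Delta_x$ be the set of weights of $T_x(G/P)$, and put $\fu_x=\bigoplus_{\alpha\in\Delta_x}\fg^\alpha$. The map $\xi\mapsto\exp(\xi)x$ identifies $\fu_x$ with an open neighborhood $\Omega_x$ of $x$. The \emph{grading element} $\ttE_x\in\operatorname{Lie}H$ is determined by two conditions on its eigenspaces $\fg_x^k$: the stabilizer of $x$ has Lie algebra $\fg_x^{\le0}$, and $\fg^1_x$ generates $\fu_x=\fg_x^{>0}$. (The sign is opposite to that of \cite{KR}.) The fibre $T^1_x$ is the image of $\fg^1_x$.

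We often use the fact that a nonempty closed invariant set contains a fixed point, and contains at least two if its dimension is positive.

\subsection{Invariant curves}\label{S:curves}

The invariant curves through $x$ are the $C(x,\pm\alpha)=G_\alpha x$ with $\alpha\in\Delta_x$. The second fixed point of $C(x,\alpha)$ is $s_\alpha x$. An ample line bundle determines weights $\lambda_x$ such that
\[
\lambda_{wx}=w\lambda_x,\qquad \Delta_x=\{\alpha\mid(\lambda_x,\alpha)>0\},\qquad \deg C(x,\alpha)=|\langle\lambda_x,\alpha^\vee\rangle|.
\]
If $Y$ is invariant, the $\lambda_y$ with $y\in Y^H$ are the vertices of a polytope, and every edge of this polytope comes from an invariant curve in $Y$. (Apply \cite{GS} to a general $H$--orbit in $Y$.) In particular, $Y^H$ is connected by invariant curves in $Y$.

If $X$ is smooth and invariant, let $\Phi_x(X)\subset\Delta_x$ be the set of weights of $T_xX$. Then $X\cap\Omega_x$ is equivariantly isomorphic to $T_xX$ \cite{BB}, and $C(x,\alpha)\subset X$ if and only if $\alpha\in\pm\Phi_x(X)$.

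\subsection{Stabilizers and faces}

For invariant $X$ put
\[
N(X)=\{\alpha\in\Delta\mid G_\alpha X=X\}.
\]
This is a closed subsystem. It is the root system of the Levi factor $L(X)\supset H$ of the connected stabilizer of $X$.

Let $E$ be a subspace spanned by roots. Let $K_E\subset H$ be the subtorus that it annihilates, and let $G_E$ be the centralizer of $K_E$. The component of $(G/P)^{K_E}$ through a fixed point $x$ is the flag manifold $G_Ex$. If $X\ni x$ is smooth and invariant, the component $X_{x,E}$ of $X^{K_E}$ through $x$ is smooth, with tangent weights $\Phi_x(X)\cap E$. Every face has this form, and its rank is the dimension of the span of its tangent weights. Note that
\begin{equation}\label{E:face}
N(X)\cap E\ \subset\ N(X_{x,E}).
\end{equation}

\section{Horizontal subvarieties}

\begin{lemma}\label{L:cone}
Let $X$ be invariant and horizontal, and let $x\in X^H$. Then $X\cap\Omega_x=\exp(C)x$ for a cone $C\subset\fg^1_x$. Moreover, $[\xi,\eta]=0$ whenever $\xi$ is a smooth point of $C$ and $\eta\in T_\xi C$.
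\end{lemma}

\begin{proof}
Let $\exp(\xi)x$ be a smooth point of $X$, with $\xi\in\fu_x$. The vector field of $\ttE_x$ is tangent to $X$, and so is horizontal there. Hence the element $\zeta=\mathrm{Ad}(e^{-\xi})\ttE_x-\ttE_x$ of $\fu_x$ lies in $\fg^1_x$. It follows that $\mathrm{Ad}(e^{-\zeta})\ttE_x=\ttE_x+\zeta$ as well. The centralizer of $\ttE_x$ in $\exp\fu_x$ is trivial, so $\xi=\zeta\in\fg_x^1$. Smooth points are dense, and $\exp(t\ttE_x)$ acts on $\fg^1_x$ by scalars. This proves the first assertion.

The left-trivialized derivative of $\exp$ at $\xi$ sends $\eta$ to $\eta-\frac12[\xi,\eta]+\cdots$. By horizontality its component in $\fg_x^2$ vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{T:local}}

(a) The multiplicity $m$ of $X$ at $x$ is the degree of $\bP C$. A projective variety of degree $m$ has multiplicity at most $m$ at every point, with equality exactly when it is a cone with that point as a vertex. So the points of $C$ of multiplicity at least $m$ form the linear space
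\[
V=\{\eta\mid C+\bC\eta=C\}.
\]
An element $\eta\in V$ is tangent to $C$ at every smooth point, and so commutes with all of $C$ by Lemma \ref{L:cone}. Thus $\exp(\eta)\exp(\xi)x=\exp(\xi+\eta)x\in X$ for $\xi\in C$, and $\exp V\subset S$. Therefore $Sx$ and $\{\mult\ge m\}$ agree on $\Omega_x$. Translating by $S$ gives (a).

(b) Let $\Sigma$ be the locus of maximal multiplicity. By (a), the orbits $Sx$ with $x\in\Sigma^H$ are open in $\Sigma$. Their complement is closed, invariant and without fixed points, hence empty. So these orbits are the connected components of $\Sigma$, and they are projective. The unipotent radical of $S$ fixes a point of $Sx$ and is normal in $S$, so it acts trivially on $Sx$. Thus $Sx=L(X)x$.

The tangent space of this orbit at $x$ is $V\subset\fg^1_x$. Hence $\ttE_x$ takes only the values $0,\pm1$ on $N(X)$. Discard the components of $N(X)$ on which it vanishes to obtain $\Delta'$.

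(c) Now $S$ contains a Borel subgroup containing $H$, so every $S$--orbit contains a fixed point. By (a), an orbit cannot lie in the boundary of an orbit of equal or greater multiplicity.\qed

\subsection{Proof of Theorem \ref{T:main}}

If $X$ is smooth, then $\Sigma=X$ and Theorem \ref{T:local}(b) applies. Conversely, let $(\Delta',x)$ be admissible. Then $X(\Delta',x)$ is smooth and invariant. It is horizontal at $x$, and hence everywhere. Each component of $\Delta'$ carries a grading of depth one, so it contributes a cominuscule factor and is generated by its roots of nonzero degree. Therefore the tangent weights at $x$ determine $\Delta'$. Finally, the fixed points of $X(\Delta',x)$ form one orbit of the Weyl group of $\Delta'$.\qed

\begin{remark}
If $X$ is preserved by $B$, then $S$ is a standard parabolic subgroup and $\Delta'$ is generated by simple roots. This is Theorem \ref{T:KR}. In general $\Delta'$ need not be conjugate to the subsystem of a subdiagram. For example, $D_r\subset B_r$ gives the quadric $Q^{2r-2}\subset Q^{2r-1}$, and $D_8\subset E_8$ gives a spinor variety of dimension $28$ in the adjoint variety of $E_8$.
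\end{remark}

\begin{example}\label{eg:sharp}
The hyperplane section $p_{12}+p_{34}=0$ of $\mathrm{Gr}(2,\bC^5)$ is an odd symplectic Grassmannian. It is smooth, horizontal and preserved by a subtorus of codimension one, but it is not homogeneous.
\end{example}

\section{Towers}

\subsection{Homogeneous fibrations}

We use Blanchard's lemma \cite[Proposition 4.2.1]{BSU}: if $f:X\to X'$ is proper and $f_*\mathcal O_X=\mathcal O_{X'}$, then an action of a connected algebraic group on $X$ descends to $X'$.

Let $f:X\to L/Q$ be a homogeneous fibration. Then $X=L\times_QY$, and the fibre $Y$ is smooth and irreducible. By a \emph{fibre} of $f$ we always mean one over a fixed point; these are conjugate under the Weyl group of $L$. By Blanchard's lemma we may take $L=L(X)$. For $x\in X^H$, let $\Theta_x(f)$ be the set of tangent weights of $L/Q$ at $f(x)$. It is a closed subset of $\Phi_x(X)\cap N(X)$, and $f$ contracts a curve $C(x,\alpha)\subset X$ if and only if $\alpha\notin\pm\Theta_x(f)$.

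\begin{lemma}\label{L:build}
Let $L\subset G$ be connected and reductive, let $Q\supset H$ be parabolic in $L$, and let $\Theta$ be the set of weights of $T_{eQ}(L/Q)$. Let $Y\subset G/P$ be a $Q$--invariant subvariety that is smooth at some fixed point, and suppose that $\Theta\subset\Delta_y$ for all $y\in Y^H$. Then $m:L\times_QY\to LY$ is finite. It is an isomorphism if either $Y$ or $LY$ is smooth.
\end{lemma}

\begin{proof}
The fixed points of the source are the $[w,y]$, with $w$ in the Weyl group of $L$ and $y\in Y^H$. The stabilizer of $wy$ in $L$ is a parabolic subgroup contained in $wQw^{-1}$, so it determines $wQ$. Hence $m$ is injective on fixed points. Its fibres over fixed points are therefore single points, and $m$ is finite.

If $\alpha\in\Theta$ and $y\in Y^H$, then $s_\alpha y\notin Y$, because $\alpha\notin\Delta_{s_\alpha y}$. So $m$ is unramified at $[w,y]$ whenever $Y$ is smooth at $y$, and it is then an isomorphism over a neighborhood of $wy$. If $Y$ is smooth, this holds at every fixed point, and hence everywhere. If $LY$ is smooth, apply Zariski's main theorem.
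\end{proof}

Thus the towers are the varieties obtained from fixed points by repeating the operation $Y\mapsto LY$ of the lemma.

\begin{lemma}\label{L:her}
\begin{enumerate}
\item[(a)] A homogeneous fibration $f$ of $X$, with fibre $Y\ni x$, restricts to a homogeneous fibration of $X_{x,E}$ with group $L\cap G_E$ and fibre $Y_{x,E}$.
\item[(b)] Every face of a tower is a tower.
\item[(c)] The fibres of any homogeneous fibration of a tower are towers.
\end{enumerate}
\end{lemma}

\begin{proof}
The component of $(L/Q)^{K_E}$ through $f(x)$ is an orbit of $L\cap G_E$. This gives (a), and (b) follows by induction.

For (c), let $f$ be a nonconstant homogeneous fibration of $X$ whose fibre $Y\ni x$ is a tower. Let $f'$ be another homogeneous fibration, with fibre $Y'\ni x$. Take $L=L(X)$ for both, and let $Q,Q'$ be the stabilizers of $f(x),f'(x)$. The stabilizer in $L$ of a fixed point of $X$ is parabolic. So $(f,f')$ sends $X^H$ into the closed $L$--orbit $L/(Q\cap Q')$ of $L/Q\times L/Q'$. Every $L$--orbit in this product contains a fixed point, and fixed points of the image lift to $X^H$. Hence the image of $X$ is the closed orbit.

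It follows that $f'|_Y$ and $f|_{Y'}$ are homogeneous fibrations, under the Levi factors of $Q$ and $Q'$, with the same fibre $Y\cap Y'$. This fibre is a tower by induction on dimension, applied to $Y$. Hence $Y'$ is a tower.
\end{proof}

\subsection{Rank two}

\begin{lemma}\label{L:ADE}
Let $G$ be simply laced. A face $Z=X_{x,E}$ with $\dim E=\operatorname{rank}Z\le2$ is one of the following:
\begin{enumerate}
\item[(a)] the flag manifold $G_Ex$;
\item[(b)] a Hirzebruch surface $\bF_1$, whose ruling is a homogeneous fibration;
\item[(c)] a del Pezzo surface of degree six.
\end{enumerate}
In cases \emph{(a)} and \emph{(b)} it is a tower. In case \emph{(b)} the invariant curves through a fixed point are a section of self-intersection $\pm1$ and a fibre. Their roots are not orthogonal; the first lies in $N(Z)$ and the second does not.
\end{lemma}

\begin{proof}
If $Z\ne G_Ex$, then $Z$ is a surface in the flag manifold $\{\sum p_i\ell_i=0\}\subset\bP^2\times\bP^2$ of type $A_2$. Where all $p_i\ell_i\neq0$, the $H$--orbits are the fibres of $[p_1\ell_1:p_2\ell_2:p_3\ell_3]$. So the invariant surfaces are $\{p_i=0\}$, $\{\ell_i=0\}$, and $\{\sum a_ip_i\ell_i=0\}$ with distinct $a_i$. The first two kinds are as in (b). The last is the blow-up of $\bP^2$ at the three coordinate points.
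\end{proof}

\begin{remark}\label{R:RS}
The surface in (c) contains all six fixed points of $G_Ex$. A $B$--invariant variety containing it therefore contains $G_Ex$. So it is never a face of a smooth Schubert variety.
\end{remark}

\begin{example}[A quadric]\label{eg:quadric}
Let $G=\mathrm{Sp}_6\bC$ and $G/P=\bP^5$, with symplectic coordinates $x_i,y_i$. Let $X=\{x_1y_1+x_2y_2+x_3y_3=0\}$. Its faces of rank two are planes, each homogeneous under a subgroup $\mathrm{GL}_3$, and the quadric surfaces $\{x_iy_i+x_jy_j=0\}\subset\bP^3$. Each of the latter has a $\mathrm{GL}_2$--equivariant map to $\bP^1$. So all these faces are towers.

If $X$ were a tower, it would be an orbit of $L(X)$, since its Picard number is one. Its tangent weights would then form a closed set. But at a suitable fixed point they include $\varepsilon_1\pm\varepsilon_2$ and not $2\varepsilon_1$.
\end{example}

\section{Smooth invariant subvarieties}

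\subsection{Proof of Theorem \ref{T:tower}: outline}\label{S:outline}

Let $r=2$ if $G$ is simply laced, and $r=3$ otherwise. The substance of the theorem is that $X$ is a tower whenever
\begin{equation}\label{E:T}
\text{every face of $X$ of rank at most $r$ is a tower.}
\end{equation}
We use invariant curves of maximal degree to produce subgroups $G_\theta$ preserving $X$ (\S\S\ref{S:max}--\ref{S:field}). We then select a parabolic subgroup $Q\subset L(X)$ (\S\ref{S:tied}) and construct a map $X\to L(X)/Q$ (\S\ref{S:fib}).

First we reduce to simple $G$. On $X\cap\Omega_x\simeq T_xX$, each root coordinate of $\fu_x$ is a polynomial of pure weight. Since $\Phi_x(X)$ lies in an open half-space, this polynomial involves only variables from the same simple factor of $G$. So $X$ is a product of faces, one for each simple factor. A product of towers is a tower, and there is nothing to prove for $G_2$. \emph{Assume from now on that $G$ is simple and not of type $G_2$.}

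Let $\pi:G/B\to G/P$ be the projection, and put $\tX=\pi^{-1}(X)$.

\begin{lemma}\label{L:pass}
Condition \eqref{E:T} passes from $X$ to its faces, to the fibres of its homogeneous fibrations, and to $\tX$.
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{L:her}. The face $\tX_{x,E}$ is the preimage of $X_{\pi(x),E}$ in $G_Ex$. The fibrations of a tower in $G_E\pi(x)$ may be taken with groups in $G_E$, by Lemma \ref{L:her}(a), and so they pull back. The preimage of a fixed point is a flag manifold of a Levi subgroup. Hence the preimage of a tower is a tower.
\end{proof}

\begin{proposition}\label{P:fib}
Suppose that $X$ satisfies \eqref{E:T}, that $\dim X>0$, and that every proper face of $\tX$ is a tower. Then $X$ has a nonconstant homogeneous fibration.
\end{proposition}

The proposition is proved in \S\S\ref{S:two}--\ref{S:fib}. There, faces and fixed points are those of $\tX$, and
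\[
\Phi_x=\Phi_x(\tX),\qquad R_x=\Phi_x\cup-\Phi_x,\qquad N=N(\tX),\qquad L=L(\tX).
\]
We write $[\alpha,\beta]_x$ for the face through $x$ spanned by $\alpha,\beta\in R_x$. Since no $G_\alpha$ fixes a point of $G/B$, we have $N(Z)\subset R_z$ for every invariant $Z\subset\tX$ and every $z\in Z^H$.

\subsection{Faces of rank two}\label{S:two}

Let $E$ be a plane with $T=\Delta\cap E$ of type $A_2$ or $B_2$. Say that $T$ is \emph{full at $x$} if $T\subset R_x$. The face $\tX_{x,E}$ is then $G_Ex$, and we call it a \emph{full face}. A nontrivial nef class on a full face is ample, or is pulled back from an ample class along one of the two $\bP^1$--bundle projections. So a nonconstant morphism from a full face to a projective variety has fibres of dimension at most one. In particular, \emph{a full face does not map onto $\bP^1$}.

\begin{lemma}\label{L:two}
\begin{enumerate}
\item[(a)] If a face $Z$ of rank two is not full and $\alpha\in N(Z)$, then $Z$ has a homogeneous fibration onto $\bP^1$ with group $G_\alpha H$.
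\item[(b)] Let $Z'\subset\tX$ be smooth and invariant, and suppose that it contains a full face with roots $T$. If some homogeneous fibration of $Z'$ does not contract this face, then $T\subset N(Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonempty proper closed subsystems of $A_2$ and $B_2$ are the pairs $\{\pm\alpha\}$ and the set of long roots of $B_2$. Their flag manifolds are products of lines, so (b) follows from Lemma \ref{L:her}(a).

Part (a) is clear if $\Delta\cap E$ is reducible. It is also clear if $N(Z)=\{\pm\alpha\}$, because $Z$ is a tower. Otherwise $Z$ is preserved by $\mathrm{Sp}_2\times\mathrm{Sp}_2\subset\mathrm{Sp}_4$. This group is transitive on the isotropic flags $V_1\subset V_2\subset\bC^2\oplus\bC^2$ in which $V_2$ is not a sum $\ell\oplus\ell'$ of lines in the two summands. So $V_2=\ell\oplus\ell'$ on $Z$, and $\ell,\ell'$ give the required maps.
\end{proof}

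\subsection{Curves of maximal degree}\label{S:max}

Call $\alpha\in R_x$ \emph{null at $x$} if $\pi$ contracts $C(x,\alpha)$. Take an ample class on $G/B$ and add to it a large multiple of an ample class from $G/P$. Let $\lambda_x$ be the weights of the sum, and let $d$ be the largest degree of an invariant curve in $\tX$. Curves of degree $d$ are called \emph{maximal}. By our choice, $\pi$ contracts no maximal curve. In writing a maximal curve as $C(x,\theta)$, we take $\theta\in\Phi_x$.

\begin{lemma}\label{L:orth}
If a homogeneous fibration $f$ of a subvariety of $\tX$ contracts a maximal curve $C(x,\theta)$, then $\theta$ is orthogonal to $\Theta_x(f)$.
\end{lemma}

\begin{proof}
Let $y=s_\theta x$ and $\alpha\in\Theta_x(f)=\Theta_y(f)$. The degrees $\langle\lambda_x,\alpha^\vee\rangle$ and $\langle\lambda_y,\alpha^\vee\rangle$ lie in $(0,d]$, and they differ by $d\langle\theta,\alpha^\vee\rangle$.
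\end{proof}

\begin{lemma}\label{L:dom}
Let $Z\subset\tX$ be a tower of rank two containing a maximal curve $C(x,\theta)$, with $\theta\notin N(Z)$. Then $N(Z)=\{\pm\alpha\}$ with $\alpha\in\Phi_x$, and $\theta,\alpha$ are orthogonal short roots of a subsystem $B_2$. Moreover $\dim Z\ge3$, and $Z$ contains a maximal curve $C(y,\alpha)$.
\end{lemma}

\begin{proof}
A nonconstant homogeneous fibration $f$ of $Z$ contracts $C(x,\theta)$. By Lemma \ref{L:orth}, $\Theta_x(f)=\{\alpha\}$ with $\alpha\perp\theta$. The fibre $Y\ni x$ is a tower of positive dimension, and no root of $\Phi_x(Y)$ is orthogonal to $\theta$. So Lemma \ref{L:orth}, applied to $Y$, gives $\theta\in N(Y)$.

Since $G_\theta$ does not preserve $Z=G_\alpha Y$, it does not commute with $G_\alpha$. Hence $\theta\pm\alpha$ are roots, and $\theta,\alpha$ are short roots of a $B_2$. The only proper closed subsystem of $B_2$ containing $\alpha$ is $\{\pm\alpha\}$.

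Maximality gives $\theta-\alpha\in\Delta_x$. The group $U_{-\alpha}$ fixes $x$ and preserves $T_xZ$, so $\theta-\alpha\in\Phi_x(Z)$. Take $y=s_{\theta-\alpha}x$.
\end{proof}

For a maximal curve $C(x,\theta)$, let $D(x,\theta)$ be the set of roots $\alpha$ that arise in this way from \emph{faces} of rank two. The curve is \emph{good} if $D(x,\theta)$ is empty; that is, if $G_\theta$ preserves every face of rank two containing it. If $G$ is simply laced, every maximal curve is good, and the next two lemmas are not needed.

\begin{lemma}\label{L:good}
Good curves exist. If $C(x,\theta)$ is good and $T\ni\theta$ is full at $x$, then every conjugate of $\theta$ under the Weyl group of $T$ is the root of a good curve.
\end{lemma}

\begin{proof}
We may assume that $r=3$. Let $Z_0$ be a face of rank two, with plane $E_0$. Suppose that it contains maximal curves $C(x,\theta)$ and $C(y,\theta')$, where $\theta'\ne\pm\theta$ and $\theta'$ is conjugate to $\theta$ under the Weyl group of $\Delta\cap E_0$. Suppose also that $Z_0$ is full or that $N(Z_0)=\{\pm\theta'\}$. We claim that
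\begin{equation}\label{E:D}
D(y,\theta')\ \subset\ D(x,\theta)\setminus E_0.
\end{equation}

Let $\alpha\in D(y,\theta')$. Then $\alpha\notin E_0$, since $\theta'\in N(Z_0)$. The face $Z$ through $y$ spanned by $E_0$ and $\alpha$ has rank three, so it has a nonconstant homogeneous fibration $f$. By \eqref{E:face}, $\theta'\notin N(Z)$. Hence $f$ contracts $Z_0$, by Lemma \ref{L:two}(b) if $Z_0$ is full and by \eqref{E:face} otherwise. Lemma \ref{L:orth} now gives $\Theta_x(f)=\Theta_y(f)=\{\gamma\}$ with $\gamma\perp E_0$. In particular $(\gamma,\alpha)\ne0$.

The face $[\theta',\alpha]_y$ contains a maximal curve with root $\alpha$, so by Lemma \ref{L:orth} it is not contracted. Therefore $\gamma\in N([\theta',\alpha]_y)$, that is, $\gamma=\alpha$. It follows that $\alpha\in\Phi_x$, and that $\theta+\alpha$ is a root, being conjugate to $\theta'+\alpha$. The face $[\theta,\alpha]_x$ is preserved by $G_\alpha$. It maps onto $\bP^1$, so it is not full. As $\theta$ and $\alpha$ generate $B_2$, it is not preserved by $G_\theta$. This proves \eqref{E:D}.

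Choose a maximal curve with $|D(x,\theta)|$ least. If $\alpha\in D(x,\theta)$, then \eqref{E:D}, applied to the curve $C(y,\alpha)$ of Lemma \ref{L:dom}, contradicts this choice. So $C(x,\theta)$ is good. The second assertion is \eqref{E:D} for the maximal curves $C(wx,w\theta)$ of the full face.
\end{proof}

\begin{lemma}\label{L:goodface}
If a face $Z$ is a tower and contains a good curve $C(x,\theta)$, then $\theta\in N(Z)$.
\end{lemma}

\begin{proof}
Let $Z=Z_0\supset Z_1\supset\dots\supset\{x\}$ be the successive fibres, and put $\Theta_i=\Phi_x(Z_i)\setminus\Phi_x(Z_{i+1})$. For some $j$ we have $\theta\in\Theta_j\subset N(Z_j)$. Let $i<j$ and $\alpha\in\Theta_i$. By Lemma \ref{L:orth}, $\theta$ is orthogonal to $\Theta_i$.

Suppose that $\theta+\alpha$ is a root. The face $Z'$ of $Z_i$ through $x$ spanned by $\theta,\alpha$ is preserved by $G_\alpha$ and maps onto $\bP^1$, so $\theta\notin N(Z')$. By Lemma \ref{L:dom}, $\dim Z'\ge3$. The face $[\theta,\alpha]_x$ of $\tX$ is preserved by $G_\theta$, so it is strictly larger than $Z'$ and hence full. The first fibration of the tower that does not contract it then has a fibre containing $Z'$. This is impossible by \S\ref{S:two}.

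So $G_\theta$ commutes with $U_\alpha$ for all $\alpha\in\Theta_i$. The translates of $Z_{i+1}$ by the group that these $U_\alpha$ generate are dense in $Z_i$. Descending induction on $i$ gives $\theta\in N(Z_0)$.
\end{proof}

\subsection{Vector fields}\label{S:field}

\begin{proposition}\label{P:field}
The root of a good curve belongs to $N$.
\end{proposition}

\begin{proof}
Let $C(x,\theta)$ be good. A nonzero element of $\fg^\theta$ gives a section $\sigma$, of weight $\theta$, of the normal bundle $\mathcal N$ of $\tX$ in $G/B$. It suffices to show that $\sigma=0$, since the same argument at $s_\theta x$ applies to $-\theta$. Suppose that $\sigma\neq0$.

\smallskip\emph{Step 1: restriction to a face.}
For $\beta\in\Phi_x\setminus\{\theta\}$, the face $[\theta,\beta]_x$ contains $C(s_\beta x,\theta)$. So $d-\langle\lambda_x,\beta^\vee\rangle\langle\beta,\theta^\vee\rangle\le d$, and $(\beta,\theta)\ge0$.

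Expand $\sigma$ at $x$, using coordinates $t_\beta$ $(\beta\in\Phi_x)$ and a frame $n_\gamma$ $(\gamma\in\Delta_x\setminus\Phi_x)$ that consist of eigenvectors of $H$. A term $t^an_\gamma$ can occur only if $\gamma=\theta+\sum a_\beta\beta$. As $\langle\gamma,\theta^\vee\rangle\le2$, only variables with $\beta\perp\theta$ occur, and $\langle\gamma,\theta^\vee\rangle=2$. Since $\gamma\ne\theta$, the root $\gamma$ is longer than $\theta$. This is a contradiction if $G$ is simply laced.

So $r=3$, the root $\theta$ is short, and $\sigma$ is nonzero on the face $F\ni x$ with tangent weights $\Phi_x\cap\theta^\perp$. This face is proper, and so it is a tower.

\smallskip\emph{Step 2: $\sigma$ vanishes on the fixed points and invariant curves of $F$.}
Suppose that $y\in F^H$ and that $C(y,\theta)$ is good. Let $\eta\in\Phi_y(F)$. The face $[\theta,\eta]_y$ is preserved by $G_\theta$. So $\sigma$ vanishes on it, and it contains the maximal curve $C(s_\eta y,\theta)$. Any face of rank two containing this curve lies in a face of rank at most three containing $C(y,\theta)$. By Lemma \ref{L:goodface} and \eqref{E:face}, $C(s_\eta y,\theta)$ is good. Since $F^H$ is connected by invariant curves, the assertion follows.

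\smallskip\emph{Step 3: weights of sections.}
Let $Y\subset\tX$ be smooth and invariant, and let $s\ne0$ be a section of $\mathcal N|_Y$ of weight $\chi$. Given a generic linear function $\nu$, choose $y\in Y^H$ maximizing $\nu(\lambda_y)$. Then $\nu>0$ on $\Phi_y(Y)$. Expanding $s$ at $y$ gives $\nu(\chi)\le\max_\Delta\nu$, with strict inequality if $s(y)=0$. Hence $\chi$ lies in the convex hull of $\Delta$. If $\chi$ is a long root, we may choose $\nu$ to attain its maximum at $\chi$, and then $s$ is nonzero at some fixed point.

\smallskip\emph{Step 4.}
Let $Z\subset F$ be a tower of least dimension on which $\sigma\ne0$. By Step 2 it is not a point. Let $Z\to L'/Q'$ be \emph{any} nonconstant homogeneous fibration, with fibre $Y$, and let $\Theta$ be the set of tangent weights of the base at $eQ'$. By Lemma \ref{L:her}(c), $\sigma|_Y=0$. If $U$ is the unipotent group with roots $\Theta$, then $U\times Y$ is a neighborhood of $Y$ in $Z$.

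Write the leading term of $\sigma$ along $Y$ as $\sum_{|a|=k}t^as_a$. Here $k\ge1$, the $t_\alpha$ are root coordinates on $U$, and $s_a$ is a section of $\mathcal N|_Y$. Fix $a$ with $s_a\ne0$. Its weight is $\theta+\eta$, where $\eta=\sum_{\alpha\in\Theta}a_\alpha\alpha$ is a nonzero element of the root lattice orthogonal to $\theta$. No nonzero element of the root lattice is shorter than a short root, so $|\theta+\eta|^2\ge2|\theta|^2$. By Step 3, $\theta+\eta$ is a long root, and $s_a(y)\ne0$ for some $y\in Y^H$. Then $\eta$ is a root, and $\eta\in\Theta$ because $\Theta$ is closed.

Now $\sigma$ is nonzero on $Uy$, so $Z=L'y$ by minimality. Thus $Z$ is the full flag manifold of $L'$. The roots of $L'$ form a proper subsystem of a system of type $B$, $C$ or $F$, so its simple factors are classical. We may therefore repeat the argument with a fibration whose base is cominuscule. Some linear function then equals $1$ on $\Theta$, and $\eta\in\Theta$ forces $k=1$. So $\sigma$ is nonzero on $C(y,\eta)$, contrary to Step 2.
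\end{proof}

\subsection{Tied roots}\label{S:tied}

A root $\alpha\in N$ is \emph{tied at $x$} if it lies in some $T\not\subset N$ that is full at $x$.

\begin{lemma}\label{L:tied}
Let $\delta\in R_x\setminus N$ and $y=s_\delta x$. The same roots are tied at $x$ and at $y$.
\end{lemma}

\begin{proof}
Let $\alpha\in N\cap T$, with $T\not\subset N$ full at $x$, and let $Z_T$ be the corresponding face. By symmetry it suffices to show that $\alpha$ is tied at $y$. This is clear if $\delta\in T$, or if $[\alpha,\delta]_x$ is full. Assume that neither holds, and let $Z=\tX_{x,E}$ be the face of rank three spanned by $T$ and $\delta$. It suffices to prove that
\begin{equation}\label{E:alt}
T\subset R_y,\qquad\text{or else}\qquad \alpha\in s_\delta T\subset R_y\ \text{ and }\ s_\delta T\not\subset N.
\end{equation}

\emph{The case $r=3$.} Here $Z$ is a tower. Let $Z'$ be the smallest of its successive fibres through $x$ that contains both $Z_T$ and $C(x,\delta)$, and let $f$ be the next fibration. If $T\subset N(Z')$, then $T\subset R_y$. So assume that $T\not\subset N(Z')$. By Lemma \ref{L:two}(b), $f$ contracts $Z_T$. It therefore does not contract $C(x,\delta)$, and $\delta\in N(Z')$. Hence $s_\delta Z_T\subset Z'$ and $s_\delta T\subset R_y$.

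If $\beta\in N\cap E$ and some curve $C(z,\beta)$ lies in $Z'$, then $\beta\in N(Z')$. Indeed, each preceding fibration in turn is $G_\beta$--equivariant and contracts $G_\beta z$, so $G_\beta$ preserves its fibre. In particular $\alpha\in N(Z')$. As $[\alpha,\delta]_x$ is not full, $\alpha$ and $\delta$ are orthogonal, and $\alpha\in s_\delta T$. Finally, $s_\delta T\subset N$ would give $s_\delta T\subset N(Z')$, and so $T\subset N(Z')$. This proves \eqref{E:alt}.

\smallskip\emph{The case $r=2$.} If $G_\beta$ preserves $[\beta,\delta]_x$ for every $\beta\in T$, then $T\subset R_y$. Otherwise, by Lemma \ref{L:ADE}, some $[\beta,\delta]_x$ is an $\bF_1$ with fibre $C(x,\beta)$. We claim that $G_\delta$ then preserves $[\beta',\delta]_x$ for all $\beta'\in T$.

If not, some $[\beta',\delta]_x$ is an $\bF_1$ with section $C(x,\beta')$. The system $\Delta\cap E$ has type $A_3$. Write $ij$ for $\pm(\varepsilon_i-\varepsilon_j)$. We may take $T=\{12,13,23\}$, with $\beta=13$, $\beta'=23$ and $\delta=34$. Then $14,24\notin R_x$, so $Z_T$ is a divisor in $Z$. Its normal bundle restricts on each $C(x,\gamma)$, $\gamma\in T$, to the normal bundle of that curve in the surface $[\gamma,\delta]_x$. The degrees for $\gamma=12,13,23$ are thus $0,0,\pm1$. But one of these three curves is homologous in $Z_T$ to the sum of the other two. This contradiction proves the claim.

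Hence $s_\delta T\subset R_y$. The root $s_\delta\beta$ is that of a fibre of an $\bF_1$, so it is not in $N$. The face $[\alpha,\delta]_x$ is preserved by $G_\alpha$ and $G_\delta$ and is not full, so $\alpha\perp\delta$ and $\alpha\in s_\delta T$.
\end{proof}

\begin{lemma}\label{L:descend}
Let $f$ be a homogeneous fibration of a face $Z$, and let $z\in Z^H$. Then $f$ factors through $\pi(Z)$ if and only if no root of $\Theta_z(f)$ is null at $z$.
\end{lemma}

\begin{proof}
The map $Z\to\pi(Z)$ is a locally trivial bundle of flag manifolds. The invariant curves through $z$ in one of these flag manifolds span its second homology. So $f$ contracts those curves if and only if it contracts that flag manifold. By the rigidity lemma it then contracts every fibre of the bundle.
\end{proof}

\begin{proposition}\label{P:Theta}
There are a weight $\omega$ and a nonempty set $M$ of fixed points such that $\Theta=\{\alpha\in N\mid(\omega,\alpha)>0\}$ is nonempty and, for all $z\in M$:
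\begin{enumerate}
\item[(a)] $\Theta\subset\Phi_z$, and no root of $\Theta$ is null at $z$;
\item[(b)] $s_\delta z\in M$ for all $\delta\in\Phi_z\setminus\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Theta_z$ be the set of roots of $N\cap\Phi_z$ that are neither tied nor null at $z$. Let $C(x,\theta)$ be a good curve. By Proposition \ref{P:field}, $\theta\in N$. If $T\ni\theta$ is full at $x$, then by Lemma \ref{L:good} the conjugates of $\theta$ in $T$ also lie in $N$. They generate $T$, because a curve of greatest degree in the flag manifold of $B_2$ has a short root. So $T\subset N$, and $\theta\in\Theta_x$.

Let $z$ be any fixed point, $\delta\in\Phi_z\setminus N$ and $y=s_\delta z$. Suppose that $\alpha\in N\cap\Phi_z$ is not tied at $z$. Then $[\alpha,\delta]_z$ is not full, and Lemma \ref{L:two}(a) gives a fibration $f$ of this face with $\Theta_z(f)=\Theta_y(f)=\{\alpha\}$. So $\alpha\in\Phi_y$. By Lemma \ref{L:tied}, $\alpha$ is not tied at $y$. By Lemma \ref{L:descend}, it is null at $y$ if and only if it is null at $z$. In particular $\Theta_y=\Theta_z$.

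Let $M_0$ be the set of fixed points joined to $x$ by chains of invariant curves in $\tX$ with roots outside $N$. Let $\mu_z$ be the weights of an ample class pulled back from $G/P$, and put
\[
\omega=\sum_{z\in M_0}\mu_z .
\]
Let $\alpha\in N\cap\Phi_x$. If $\alpha$ is not tied at $x$, the last paragraph shows that $(\omega,\alpha)>0$ when $\alpha\in\Theta_x$, and that $(\omega,\alpha)=0$ when $\alpha$ is null.

Suppose that $\alpha$ is tied at $x$ by $T$. Put $w=s_\alpha$ if $T\cap N=\{\pm\alpha\}$, and put $w=s_\alpha s_{\alpha'}$ if $T\cap N$ consists of the long roots $\pm\alpha,\pm\alpha'$ of $B_2$. In both cases $w$ is a product of reflections in roots of $T\setminus N$. Since $T$ is full at every fixed point of its face, $wx\in M_0$. But $w$ lies in the Weyl group of $L$, so $wM_0=M_0$ and $w\omega=\omega$. As $w\alpha=-\alpha$, we get $(\omega,\alpha)=0$.

Thus $\Theta=\Theta_x$. Take $M=\{z\mid\Theta_z=\Theta\}$. Then (a) holds, and we have proved (b) for $\delta\notin N$. If $\delta\in(N\cap\Phi_z)\setminus\Theta$, then $(\omega,\delta)=0$, and so $\Theta_{s_\delta z}=s_\delta\Theta=\Theta$.
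\end{proof}

\subsection{Proof of Proposition \ref{P:fib}}\label{S:fib}

Identify a positive multiple of $-\omega$ with a cocharacter $\nu_0$ of $H$. Let $Q\subset L$ be the parabolic subgroup with roots $\{\alpha\in N\mid\nu_0(\alpha)\ge0\}=N\setminus\Theta$. Choose a generic linear function $\nu$ so close to $\nu_0$ that it is negative on every root on which $\nu_0$ is negative. Let $z\in M$ maximize $\nu(\lambda_z)$. By Proposition \ref{P:Theta}(b), $\nu>0$ on $\Phi_z\setminus\Theta$, and therefore $\nu_0\ge0$ there.

Let $Y^\circ$ be the set of $p\in\tX$ for which $\lim_{t\to0}\nu_0(t)p$ lies in the component of $\tX^{\nu_0}$ through $z$. By \cite{BB}, it is smooth, irreducible and locally closed, with tangent weights $\Phi_z\setminus\Theta$ at $z$. It is preserved by $Q$, because for $q\in Q$ the conjugates $\nu_0(t)q\nu_0(t)^{-1}$ converge to an element of the connected centralizer of $\nu_0$ in $L$. Let $Y$ be the closure of $Y^\circ$.

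Every edge of the polytope of $Y$ (\S\ref{S:curves}) that leaves $\lambda_z$ decreases $\nu$. So $\lambda_z$ is the highest vertex, and every vertex is reached from it by a path of edges along which $\nu$ decreases. A step of such a path passes from $y$ to $s_\delta y$, where $\delta\in\Phi_y$ and $\nu(\delta)>0$; in particular $\delta\notin\Theta$. By Proposition \ref{P:Theta}(b), $Y^H\subset M$.

Lemma \ref{L:build} now applies. It gives $\dim LY=|\Theta|+\dim Y=\dim\tX$, and then $\tX=L\times_QY$. By Proposition \ref{P:Theta}(a) and Lemma \ref{L:descend}, the fibration $\tX\to L/Q$ factors through $X$. It is nonconstant because $\Theta$ is nonempty.\qed

\subsection{End of the proof of Theorem \ref{T:tower}}

Suppose that $X$ satisfies \eqref{E:T}. If $P=B$, then $X$ is a tower by Proposition \ref{P:fib}, Lemma \ref{L:pass} and induction on $\dim X$. For general $P$ it follows that $\tX$ and its faces are towers, and the same induction shows that $X$ is a tower. By the reduction in \S\ref{S:outline} this holds for every semisimple $G$. With Lemma \ref{L:her}(b), this proves (a). With Lemma \ref{L:ADE}, it shows that the third condition of (b) implies the first.

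A tower is an iterated fibre bundle. Indeed, let $X=L\times_QY$, and let $Y=Y_k\to\dots\to Y_0=\mathrm{pt}$ be Zariski locally trivial bundles with rational homogeneous fibres. By Blanchard's lemma $Q$ acts on each $Y_j$. The varieties $L\times_QY_j$, followed by a point, give such a sequence for $X$.

Finally, let $X=X_k\to\dots\to X_0=\mathrm{pt}$ be any such sequence. By Blanchard's lemma it is $H$--equivariant. For a subtorus $K$, the maps $X_{j+1}^K\to X_j^K$ are smooth and proper, and the components of their fibres are rational homogeneous. By induction on $j$, each component of $X_j^K$ is simply connected and is built from smooth fibrations with connected, rational homogeneous fibres. A surface of this kind has Euler characteristic $3$ or $4$, whereas a del Pezzo surface of degree six has Euler characteristic $6$. This proves (b).\qed

\end{document}
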